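\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\sq}{\mathrm{sq}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A stable homotopy type for virtual Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We lift the integral Khovanov homology of virtual links to stable homotopy theory. To every oriented virtual link and every quantum degree we assign a finite spectrum whose cohomology is virtual Khovanov homology in that degree. No colourability assumption is needed. For classical links the underlying flow category is the one of Lipshitz and Sarkar. We frame it by a different method, and an example with five crossings shows that their framing cannot be kept for virtual links. Every Steenrod square is non-zero for some non-classical link.
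\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Virtual Khovanov homology and spectra}
Khovanov homology~\cite{kh} was extended to virtual links~\cite{ka}, with integer coefficients, by Manturov~\cite{ma}; see also~\cite{dkk}. The difficulty is that a saddle may turn one circle into one circle. Tubbenhauer~\cite{tu} described the theory by non-orientable cobordisms. The main theorem of the first part of his thesis~\cite[Theorem 2.3.8]{tu} says that his complex is invariant up to chain homotopy. Its graded specialisation is the \emph{virtual Khovanov complex}~\cite[Corollary 2.4.13]{tu}.

For classical links more is true. Lipshitz and Sarkar~\cite{ls}, and Hu, Kriz and Kriz~\cite{hkk}, realised Khovanov homology as the cohomology of a spectrum which is itself a link invariant. The two constructions agree~\cite{lls}, and both use that the cobordisms are embedded in three-space.

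The question whether virtual links have such a spectrum was taken up by Kauffman and Ogasa~\cite{ko}. They define a second Steenrod square, using complexes with cells in five consecutive dimensions, and leave the homotopy type open. Spectra are known for the homotopical Khovanov homology of links in a fixed thickened surface~\cite{kno1,kno2}, which is a different theory, and for certain planar graphs with perfect matchings~\cite{bh}. We construct a spectrum for every virtual link.

\begin{thm}\label{thm-main}\textbf{\textup{(The virtual Khovanov homotopy type)}}
To every oriented virtual link diagram $D$ and every $j\in\bZ$ one can assign a finite CW spectrum $\X^j(D)$ with the following properties.
\begin{itemize}
\item[(a)] Its reduced cellular cochain complex is isomorphic to the virtual Khovanov complex of $D$ over $\bZ$ in quantum degree $j$.
\item[(b)] Its stable homotopy type depends only on $j$ and on the virtual link.
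\item[(c)] If $D_0,D_1$ are the two resolutions of a crossing, there is a cofibre sequence $\X(D_0)\to\X(D)\to\X(D_1)$, with the usual degree shifts, which induces the skein exact sequence.
\item[(d)] If $D$ is classical, then $\X^j(D)$ is equivalent to the realisation of the Lipshitz--Sarkar flow category with some coherent framing.
\end{itemize}
\end{thm}

These spectra are not wedges of Moore spectra in general, see Proposition~\ref{prop-sq}. In (d) one would like to have the framing of~\cite{ls} as well. Theorem~\ref{thm-pentagon} shows that this framing does not extend to virtual diagrams, even if it is prescribed only on edges and on squares of genus zero. We do not decide whether the two framings give equivalent spectra for classical links.

\subsection{A brief summary}
In the virtual theory a torus counts $2$ and a Klein bottle counts $0$. For a spectrum these numbers must be counts of solutions which vary coherently with the surface. An abstract torus carries no suitable set with two elements~\cite[Section 3.2]{hkk}. We use instead the map $a\mapsto a^2$ from constant $1$-forms to constant quadratic differentials. It has degree $2$ for a torus and degree $0$ for a Klein bottle.

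The source and target of this map are different bundles over the moduli of tori, so its zero sets are not framed. But their difference is the index of the Cauchy--Riemann operator on quadratic differentials. This operator exists on all surfaces, and its index is a sum of contributions of the saddles. Such a sum can be trivialised over the cube of resolutions.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & \textbf{Classical} & \textbf{Virtual}\\ \hline
\textbf{Surfaces} & Embedded & Abstract, unoriented\\ \hline
\textbf{Genus one} & Ladybug matching & A quadratic equation\\ \hline
\textbf{Moduli spaces} & Covers of permutohedra & Zero sets over permutohedra\\ \hline
\textbf{Framing} & Pulled back from the cube & Twisted by an index bundle\\ \hline
\end{tabular}
\end{center}

Framing flow categories by index bundles is an idea of Cohen, Jones and Segal~\cite{cjs}. Localising an index by an antilinear term goes back to Witten and Taubes. The use of the cube, and invariance by removing acyclic pieces, follow~\cite{ls}. The paper is organised as follows.
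\begin{itemize}
\item In Section~\ref{sec-flow} we construct the flow category.
\item In Section~\ref{sec-type} we frame it and prove (a), (b) and (c).
\item In Section~\ref{sec-class} we prove (d), give the obstruction and the examples, and list some open issues.
\item Three general lemmata are collected in Section~\ref{sec-tech}.
\end{itemize}

\subsection{Notation}
Let $D$ have $n=n_++n_-$ classical crossings. Apart from $n_\pm$ we only use the four-valent graph of $D$, which may have closed edges, and the two resolutions at each vertex. These are unchanged by the virtual and mixed Reidemeister moves.

For $u\in\{0,1\}^n$ let $\gamma_u$ be the corresponding resolution. A \emph{generator} $x$ over $u$ labels each circle of $\gamma_u$ by $1$ or $X$. It has homological degree $|u|-n_-$ and quantum degree
\[
j(x)=|u|+\#1-\#X+n_+-2n_-.
\]

We recall the signs of the virtual Khovanov complex. Each circle carries the module $\bZ[X]/(X^2)$, where $X$ changes sign with the orientation of the circle. Exchanging two tensor factors also costs a sign. Mark one half-edge at each crossing; this plays the role of the x-marker and the standard orientation of~\cite{tu}. Orient the four half-edges so that the marked one points outwards and both resolutions are oriented. In each resolution call the arc with the marked half-edge the first. For a merge or split, orient the affected circles in this way, move them to the front in this order, and apply Khovanov's $m$ or $\Delta$. All other edges of the cube are zero.

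We use framed flow categories as in~\cite[Section 3]{ls}, but write $M(x,y)$ with $x$ the object of lower degree. We need the following facts from there. A framed flow category has a realisation, a CW spectrum with one cell per object, whose coboundary counts the signed points of the zero-dimensional moduli spaces. Isotopy and stabilisation of the framed neat embedding do not change its homotopy type. A set of objects with no moduli spaces leading out of it gives a cofibre sequence.

For $u<v$ let $S$ be the set of crossings at which $u$ and $v$ differ. The moduli space $P(u,v)$ of the \emph{cube flow category}~\cite[Section 4]{ls} is the permutohedron which compactifies $\bR^S/\bR$. Its facets are the products $P(u,u')\times P(u',v)$. We write $\epsilon(u,v)$ for the vector space with coordinates indexed by $|u|+1,\dots,|v|$.

Data given on all moduli spaces are \emph{coherent} if on each facet they are the product, or direct sum, of the data on the two factors. We always build coherent data by induction on $|v|-|u|$, extending from the boundary. The same induction shows that the two ends of a coherent bundle over the spaces $M(x,y)\times[0,1]$ are coherently isomorphic.

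\section{The flow category}\label{sec-flow}

\subsection{Surfaces and labels}
Give each edge $e$ of the graph a positive length. For $u<v$ and $t\in\bR^S$ glue the strips $e\times\bR$ to a surface $\Sigma_t$ as follows. At a crossing $c\notin S$ use the resolution $u_c$. At $c\in S$ use the $0$-resolution below height $t_c$ and the $1$-resolution above it.

The surface has flat coordinates $z=h+i\vartheta$, where $h$ is the height and $\vartheta$ is length along the level circles. At a saddle $p$ a conformal coordinate is given by $\zeta^2=z-z(p)$. Complex notation always refers to the orientation double cover, and to objects which the deck transformation conjugates. The ends are punctures of a closed surface $\overline\Sigma_t$. A boundary point of $P(u,v)$ gives a stack of such surfaces, called \emph{levels}. It is the nodal limit in which the circles between the levels are pinched.

\begin{defn}
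Let $x,y$ be generators over $u<v$. A \emph{root} is a lower end labelled $X$ or an upper end labelled $1$. A component of $\overline\Sigma_t$ is \emph{flat} if it is a torus or a Klein bottle. The pair $(x,y)$ is \emph{admissible} if every component is a sphere with exactly one root or is flat without roots.
\end{defn}

On each component of an admissible pair, the number of saddles equals the number of non-root ends minus the number of roots. Hence $j(x)=j(y)$. Over an edge of the cube the admissible pairs are exactly the non-zero entries of the differential.

\begin{lem}\label{lem-cut}\textbf{\textup{(Cutting)}}
Let $u<u'<v$, and let $I$ be the set of generators $x'$ over $u'$ such that $(x,x')$ and $(x',y)$ are admissible. If $I\neq\emptyset$, then $(x,y)$ is admissible.

Conversely, let $(x,y)$ be admissible. If some circle of $\gamma_{u'}$ is essential and separating in a flat component, then $I=\emptyset$. Otherwise the elements of $I$ correspond to the choices of a common co-orientation for the parallel essential circles in each flat component which contains some. Here the remaining circles are co-oriented away from the root-free disc which they bound, and a circle is labelled $1$ iff its co-orientation points upwards.
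\end{lem}

\begin{proof}
Cut a component along $\gamma_{u'}$ and form the dual graph. A labelled circle is a root of exactly one of its two neighbours; direct the edge away from that neighbour. Admissibility of both halves says that every vertex is a sphere with one outgoing edge or external root, or is flat with neither. A connected graph of this kind is a tree directed towards one vertex, or a directed cycle with trees directed towards it. This gives a sphere with one root or a flat component without roots. The directions are forced, except for the direction of the cycle. An essential separating circle cuts a Klein bottle into two projective planes, which are not allowed.
\end{proof}

\subsection{The equation for tori and Klein bottles}
Write $w=s+i\vartheta$. A torus or Klein bottle $T$ with a conformal structure is the quotient of $\bC$ by $w\mapsto w+2\pi i$ and by one of
\begin{align*}
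w&\mapsto w+R+i\varphi &&(R>0,\quad 0\le\varphi\le\pi,\quad R^2+\varphi^2\ge4\pi^2),\\
w&\mapsto\overline w+R &&(R>0),
\end{align*}
for unique parameters. We call $T$ \emph{long} if $R\ge7$. Then the form $\xi_0=\frac32\,dw$ is canonical up to sign. We identify $(1,0)$-forms with their real parts.

Let $E$ and $F$ be the spaces of constant $(1,0)$-forms and constant quadratic differentials. Both have real dimension $2$ for a torus and $1$ for a Klein bottle. Let $\U$ be the direct sum of the trigonometric $(1,0)$-forms of mean zero and of countably many copies of the space of all trigonometric tensor fields. It is a complete universe for the isometry group $G$ of $T$. Put
\[
\Omega_T=\operatorname*{colim}_{V\subset\U}\operatorname{Map}_*(S^{E\oplus V},S^{F\oplus V}),
\]
where $V$ runs over the finite-dimensional invariant subspaces.

To the Fourier mode $e^{i(\mu s+k\vartheta)}dw$ attach $\lambda=(k+i\mu)dw$. For $\xi\in E$ define
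\[
L_\xi\colon E\oplus\U\to F\oplus\U
\]
to be multiplication by $\xi$ on $E$, by $1-\xi/\lambda$ on the non-zero modes in the first summand of $\U$, and the identity on the rest. On $(1,0)$-forms this is the adjoint of the operator $2\overline\partial+\overline\xi$ on quadratic differentials, after identifying the non-zero modes by means of the operator for $\xi=0$.

Let $L'_\xi$ be obtained by replacing $\xi/\lambda$ with $\chi(|\lambda|/|\xi|)\,\xi/\lambda$, where the cut-off function $\chi$ is $1$ on $[0,2]$ and $0$ on $[3,\infty)$. Since $k$ is an integer, we have:
\begin{equation}\label{eq-strip}
\text{if }|\xi\mp\xi_0|<\tfrac12|dw|,\text{ the segment from }L'_{\pm\xi_0}\text{ to }L_\xi\text{ consists of isomorphisms.}
\end{equation}
If $L_\xi$ is invertible, we define the \emph{pinch map} $\Pi_\xi\in\Omega_T$ by
\[
(\pm\kappa\xi,a')\mapsto L'_{\pm\xi}\big(\pm(\log\re\kappa+i\im\kappa)\,\xi,\;a'\big)\qquad(\re\kappa>0),
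\]
sending all other points to $\infty$. Its zeros are $\pm\xi$, with derivatives $L'_{\pm\xi}$.

\begin{prop}\label{prop-univ}\textbf{\textup{(The universal equation)}}
There is a family $\F_T\in\Omega_T$, continuous in $T$ and natural under conformal equivalences, such that $\F_T=\Pi_{\xi_0}$ for long $T$ and $\F_T\equiv\infty$ for Klein bottles with $R\le1$.
\end{prop}

\begin{proof}
We have to choose a point of $\Omega_T^G$ continuously in the parameters. The map $\sq(a)=a^2$ is such a point for every $T$.

First let $T$ be a Klein bottle, or a torus with $\varphi\in\{0,\pi\}$ and $R>2\pi$. In each case $G$ does not depend on $R$. We claim that $[\Pi_{\xi_0}]=[\sq]$ in $\pi_0(\Omega_T^G)$.

Let $G_+$ be the subgroup of index two which fixes $\xi_0$, and write $L'_{\xi_0}=\xi_0\oplus g$. The class of $\Pi_{\xi_0}$ is the transfer from $G_+$ of this linear isomorphism. The class of $\sq\simeq a^2-\xi_0^2$ is the transfer of $\xi_0\colon E\to F$. The segment from $g$ to the identity consists of isomorphisms except on the mode $\lambda=dw$, where $g=-\frac12$. For $\varphi=\pi$ this mode does not exist, and the claim follows. Otherwise it spans a representation $V$ of $G_+$, which is a real line for the Klein bottle and a complex line for $\varphi=0$. Extend $V$ to $G$ by letting $s\mapsto-s$ act trivially. Frobenius reciprocity gives
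\[
[\Pi_{\xi_0}]-[\sq]=[\sq]\cdot([-1_V]-1).
\]
For the Klein bottle $[\sq]=0$, because $\sq$ misses the fixed point $-\xi_0^2$. For $\varphi=0$ the action of the unit complex numbers on $V$ shows that $[-1_V]-1$ factors through $S^0=\{\pm1\}\subset U(1)\cong S^{i\bR\,dw}$. Thus the product is a multiple of the restriction of $\sq$ to the line $\bR\,dw$. This restriction also misses $-\xi_0^2$. The claim follows, and it settles the Klein bottles.

For tori the parameters with $R\le7$ form a disc. On its boundary we use $\sq$ along the circular arc, $\Pi_{\xi_0}$ along $R=7$, and the homotopies of the claim along the two other sides. In the interior the isometry group is $H=T\rtimes\{\pm1\}$. It acts trivially on $F$, and $E$ is twice the sign representation $\delta$. So it remains to show
\begin{equation}\label{eq-pi1}
\pi_1(\Omega_T^H)=\pi_1^H(S^{2-2\delta})=0.
\end{equation}
The cofibre sequence $H/T_+\to S^0\to S^\delta$ gives exact sequences
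\begin{gather*}
\pi_0^H\to\pi_0^T\to\pi_1^H(S^{2-\delta})\to\pi_1^H(S^2)=0,\\
\pi_\delta^H\to\pi_1^T\to\pi_1^H(S^{2-2\delta})\to\pi_1^H(S^{2-\delta}),
\end{gather*}
whose first maps are restrictions of equivariant stable stems. In the first sequence this map is onto, since $\pi_0^T=\bZ$. By the tom Dieck splitting~\cite[Chapter V]{lms}, $\pi_1^T$ is generated by the Lie framed circles on which $T$ acts through a character, possibly the trivial one. Letting $-1$ act by inversion turns such a circle into an $H$-manifold with tangent bundle $\delta$. So its class lifts to $\pi_\delta^H$, which proves~\eqref{eq-pi1}.
\end{proof}

We fix one such family once and for all.

\subsection{The moduli spaces}
Let $c$ be a flat component for $u<v$, and let $P_c\subset P(u,v)$ be the open set where no essential circle of $c$ is pinched. Over $P_c$ we get a continuous family $T_c$ of tori or Klein bottles by forgetting punctures and sphere bubbles. On a facet it is pulled back from one of the factors. At the frontier of $P_c$ we have $R\to\infty$ if the pinched circle is non-separating, and this circle is then homotopic to $s=\mathrm{const}$. If it is separating, then $R\to0$. These are standard facts about degenerating Riemann surfaces.

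Over $P_c$ the spaces $E$, $F$ and the Fourier summands of $\U$ form vector bundles of finite rank. Give them coherent smooth structures. Replace $\F_{T_c}$ by a coherent small perturbation $\F_c$ which is smooth near its zero set and is still, locally on $P_c$, the suspension of a finite-dimensional map. Where $T_c$ is long we take the perturbation fibrewise $C^1$-small near the zeros. Then there are still exactly two zeros, and~\eqref{eq-strip} still holds for their derivatives when $|\xi\mp\xi_0|\le\frac14|dw|$.

Near the frontier of $P_c$ the zero set is therefore a double cover in the non-separating case and empty in the separating case. We extend the double cover over the frontier. There we identify the sheet near $\pm\xi_0$ with the co-orientation $\pm ds$ of the pinched circles.

\begin{defn}\textbf{(The flow category)}
Let $W(u,v)$ be the fibre product over $P(u,v)$ of these extended zero sets, one for each flat component. The objects of our flow category are the generators. We put $M(x,y)=W(u,v)$ if $(x,y)$ is admissible, and $M(x,y)=\emptyset$ otherwise.
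\end{defn}

We choose the perturbations inductively so that the equations $\F_c=0$ are jointly transverse on all strata. On the boundary this holds by induction, since an equation is fibrewise transverse near its frontier. It then holds near the boundary, and in the interior we apply Sard's theorem.

Since $\dim E=\dim F$, the space $M(x,y)$ is a compact manifold with corners of dimension $|v|-|u|-1$. Its faces are the preimages of the faces of $P(u,v)$ under the projection $\pi$. By Lemma~\ref{lem-cut},
\[
\pi^{-1}\big(P(u,u')\times P(u',v)\big)=\coprod_{x'\text{ over }u'}M(x,x')\times M(x',y).
\]
These identifications are associative, because all labels are read off from the same co-orientations. So we have a flow category, and it splits according to $j$.

\section{The homotopy type for virtual links}\label{sec-type}

\subsection{Two operators}
On quadratic differentials $q=g\,dz^2$ over $\Sigma_t$ we consider operators
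\begin{equation}\label{eq-op}
g\mapsto(\partial_h+i\partial_\vartheta)g+\alpha g+\beta\overline g
\end{equation}
with bounded real functions $\alpha,\beta$. They act from $W^{1,2}$ to $L^2$, for a conformal metric which is smooth at the saddles and is $|dz|^2$ away from them. On a stack we take the direct sum over the levels. Along the ends we always have $(\alpha,\beta)=(0,1)$ or $(\pm3\pi/\ell,0)$, where $\ell$ is the length of the circle. So the asymptotic operators are invertible and~\eqref{eq-op} is Fredholm.

The \emph{reference operator} $\D^0$ has $(\alpha,\beta)=(0,1)$ everywhere.

\begin{lem}\label{lem-ref}
The operator $\D^0$ is onto. Write $q=f(\zeta)d\zeta^2$ at each saddle $p$. Then the numbers $(f(0),\re f'(0))$ identify $\ker\D^0$ with
\[
Q(u,v)=\bigoplus_{p\in S}Q_p,\qquad Q_p\cong\bC\oplus\bR.
\]
\end{lem}

\begin{proof}
First let $\Sigma_t$ be oriented. Near $p$ the equation reads $\partial f/\partial\overline\zeta=-(\zeta^2/\overline\zeta)\overline f$. So $f$ is $C^1$ and $f=f(0)+f'(0)\zeta+o(\zeta)$. Suppose that $f(0)=0$ at all saddles. We have $\partial(g^2)/\partial\overline z=-|g|^2$, and Stokes' theorem gives
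\[
\int|g|^2\,dh\,d\vartheta=\frac\pi8\sum_pf'(0)^2.
\]
If all $f'(0)$ are imaginary, then $g=0$. Hence $\ker\D^0\to Q$ is injective.

The section $dz^2$ has $2|S|$ zeros, and the asymptotic operators have Conley--Zehnder index $0$ in this frame. By Riemann--Roch~\cite{sch} the index is $\chi(\Sigma_t)+4|S|=3|S|$. Both claims follow.

In the non-orientable case the operator on the double cover is the sum of $\D^0$ and of the operator with $\beta=-1$. It is onto with a kernel of dimension $6|S|$. The same identity bounds each of the two kernels by $3|S|$.
\end{proof}

Next we attach a \emph{labelled operator} $\D$ to each point of $M(x,y)$. For every flat component choose coherently a form $b_c\in E$, continuous over $\pi^{-1}(P_c)$, which equals $\pm\xi_0$ on the two sheets near the frontier. Put $\beta=0$. On a regular level circle of length $\ell$ define $\alpha$ as follows.
\begin{itemize}
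\item If the circle is inessential, then $\alpha=3\pi/\ell$ or $-3\pi/\ell$, according as the co-orientation of Lemma~\ref{lem-cut} points up or down.
\item If it is essential in $T_c$, then $\ell\alpha$ is the upward flux of $b_c$ through it.
\end{itemize}
The flux of $\xi_0$ through $s=\mathrm{const}$ is $3\pi$. So on all ends and all sufficiently long necks we have $\alpha=3\pi/\ell$ for the label $1$ and $\alpha=-3\pi/\ell$ for the label $X$. In particular $\D$ is coherent.

\begin{lem}\label{lem-lab}
On a sphere component $\D$ is invertible. On a flat component $\D$ is gauge equivalent, away from the punctures, to $2\overline\partial+\overline\xi_c$ on $T_c$, where $\xi_c\in E$ is the mean of $\alpha\,dh$. This identifies kernels, cokernels, and solutions with right-hand side supported away from the punctures. At the frontier of $P_c$ we have $|\xi_c-b_c|/|dw|\to0$.
\end{lem}

\begin{proof}
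The form $\alpha\,dh$ has at most simple poles at the punctures. So we can solve $2\overline\partial\psi=\alpha\,d\overline z-\overline\xi$ on the closed component, with $\xi=0$ on a sphere and $\xi=\xi_c$ on $T_c$. On $T_c$ we normalise $\psi$ to have mean zero. Multiplication by $e^\psi$ is the gauge equivalence.

On an end $\re\psi=\alpha h+O(1)$. Hence the mode $e^{2\pi kz/\ell}dz^2$ is allowed at a lower end iff $k>\alpha\ell/2\pi$, and at an upper end iff $k<\alpha\ell/2\pi$. As $\alpha\ell/2\pi=\pm\frac32$, this allows a triple pole at a root and no pole at the other ends. The dual conditions hold for the adjoint. On a sphere we obtain a line bundle of degree $-4+3=-1$, which has no cohomology. On $T_c$ we obtain the stated operator.

Along a sequence tending to the frontier, $dw$ converges on compact parts of the levels. On a neck or end its period is $\pm2\pi i$ if the circle is essential and $0$ otherwise. There $dw/dz$ differs from $\pm2\pi/\ell$, respectively $0$, by terms which decay exponentially with the distance from the boundary of the neck or end. So the $L^1$-norm of $\alpha\,dh-b_c$ on $T_c$ stays bounded, while the area $2\pi R$ tends to infinity.
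\end{proof}

\subsection{The definition of the framing}
Let $\Lambda(u,v)=(\bR^N)^S$ for a large even $N$. By Lemma~\ref{lem-stab} there are coherent linear maps $\sigma\colon\Lambda\to L^2$ over $M(x,y)$ such that $\D+\sigma$ is onto. By Lemma~\ref{lem-lab} and~\eqref{eq-strip} we may take $\sigma$ supported on the $T_c$, away from punctures and nodes, with its $c$-component zero near the frontier of $P_c$. By Lemma~\ref{lem-glue},
\[
\E(x,y)=\ker(\D+\sigma)
\]
is a coherent vector bundle of rank $N|S|$.

Choose coherent embeddings $(\pi,\iota)\colon M(x,y)\to P(u,v)\times\epsilon(u,v)^d$ with disjoint images, and let $\nu$ be their normal bundles.

\begin{lem}\label{lem-normal}
There is a coherent isomorphism $\nu\oplus\Lambda\cong\E\oplus\epsilon^d$.
\end{lem}

\begin{proof}
Complete $\U$ to a Hilbert space. By Lemma~\ref{lem-lab} we can regard $\E$ as the kernel of $\bigoplus_cL_{\xi_c}^*+\sigma$. Let $A_c$ be the fibre derivative of $\F_c$ at the given zero. The segment from $L_{\xi_c}$ to $A_c$ consists of compact perturbations of $0\oplus\mathrm{id}$. Near the frontier of $P_c$ it consists of isomorphisms, by~\eqref{eq-strip} and the last part of Lemma~\ref{lem-lab}. So the summand $c$ contributes nothing there, and we omit it on the frontier.

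Extend $\sigma$ coherently over this homotopy, keeping the operators onto and the $c$-component zero near the frontier. With $A=\bigoplus_cA_c$ and $\sigma_1$ the final stabilisation, we get
\[
\E\cong\ker(A^*+\sigma_1)\cong\operatorname{coker}(A,\sigma_1^*).
\]
Choose coherent connections. Then $TM$ consists of the pairs $(\dot t,\dot a)$ with $\nabla_{\dot t}\F+A\dot a=0$. By transversality the sequence
\[
0\to TM\to TP\oplus\Lambda\to\operatorname{coker}(A,\sigma_1^*)\to0
\]
is exact, where $(\dot t,\dot a)\mapsto(\dot t,\sigma_1^*\dot a)$ and $(\dot t,l)\mapsto[-\nabla_{\dot t}\F,l]$.

Thus $\E\oplus\epsilon^d$ and $\nu\oplus\Lambda$ are the cokernels of the maps $(d\pi,\sigma_1^*,0)$ and $(d\pi,0,d\iota)$ from $TM$ to $TP\oplus\Lambda\oplus\epsilon^d$. The segment between these maps consists of injections. All its cokernels are coherent, because $d\pi$ is an isomorphism on the directions normal to a face.
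\end{proof}

It remains to trivialise $\E$. By Lemma~\ref{lem-ext}(b) we can choose coherent trivialisations $\Lambda\cong\epsilon^N$ and $\Lambda\oplus Q\cong\epsilon^{N+3}$ over the cube flow category.

\begin{lem}\label{lem-triv}
There is a coherent trivialisation $\E\cong\epsilon^N$.
\end{lem}

\begin{proof}
We pass from $\D$ to $\D^0$ by moving a marker through the surface. Record its height $h$ by
\[
r=|u|+\sum_{c\in S}(1+e^{t_c-h})^{-1}\in[\,|u|,|v|\,].
\]
On a stack the levels correspond to consecutive open subintervals. At an end point $|u'|$ of such a subinterval the marker lies on an extra level $\gamma_{u'}\times\bR$.

Over $M(x,y)\times[\,|u|,|v|\,]$ take the operator which is $\D^0$ below the marker and $\D$ above it. Stabilise it coherently by $\Lambda\oplus\bR^{N'}$, with $N'$ large and even. We use $\sigma$ on the levels above the marker and zero on the levels below it, and $\bR^{N'}$ maps to the level of the marker. The induction starts with the cylinders $\gamma_u\times\bR$ labelled by $x$; call their stabilised kernels $Z_x$. By Lemmata~\ref{lem-glue} and~\ref{lem-ref} the kernels form bundles $\B(x,y)$ with
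\[
\B|_{r=|u|}=Z_x\oplus\E(x,y),\qquad\B|_{r=|v|}=(\Lambda\oplus Q)(u,v)\oplus Z_y.
\]
Over a face $M(x,x')\times M(x',y)$ they restrict to $\B(x,x')\oplus\E(x',y)$ for $r\le|u'|$, and to $(\Lambda\oplus Q)(u,u')\oplus\B(x',y)$ for $r\ge|u'|$.

By spectral flow, one marked cylinder has index $3$ for the label $1$ and $-3$ for the label $X$. So in a fixed quantum degree we can choose isomorphisms $Z_x\cong\epsilon(u,\mathbf 1)^3\oplus\bR^k$, where $\mathbf 1=(1,\dots,1)$ and $k$ is constant. We now construct compatible trivialisations
\[
\E(x,y)\cong\epsilon(u,v)^N,\qquad\B(x,y)\cong\epsilon(u,v)^N\oplus\epsilon(u,\mathbf 1)^3\oplus\bR^k.
\]
By induction the second is prescribed over $\partial M(x,y)$ and at $r=|v|$. Lemma~\ref{lem-ext}(a) extends it so that at $r=|u|$ it is the sum of the given trivialisation of $Z_x$ and of a trivialisation of $\E(x,y)$.
\end{proof}

\begin{defn}\textbf{(The homotopy type)}
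Lemmata~\ref{lem-normal} and~\ref{lem-triv} give a coherent trivialisation of $\nu\oplus\epsilon^N$. Together with a coherently framed neat embedding of the cube flow category, this frames our flow category. We let $\X^j(D)$ be the realisation of its part of quantum degree $j$.
\end{defn}

\subsection{The cochain complex}

\begin{proof}[Proof of Theorem~\ref{thm-main}(a)]
Over an edge, $M(x,y)$ is a point for each non-zero entry of the differential and is empty otherwise. We have to compare signs.

Among the coordinates $\pm\zeta,\pm\overline\zeta$ at a saddle $p$, pick the one for which the marked half-edge has argument $\pi/4$. This orients $Q_p$. The bundle $\B$ over the marker interval gives an isomorphism of orientation lines
\begin{equation}\label{eq-det}
\det Z_x\cong\det Q_p\otimes\det Z_y.
\end{equation}
Up to rescaling generators, the sign of the point $M(x,y)$ is the sign of~\eqref{eq-det} times three edge signs. These come from the framing of the cube and from the trivialisations of $\Lambda\oplus Q$ and $\Lambda$. Their products around a square are $-1$, $(-1)^{N+3}$ and $(-1)^N$. So together they form a coboundary, and we may ignore them.

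The line $\det Z_x$ is the graded tensor product of one line for each labelled circle. These lines are odd, since the indices are $\pm3$. Hence exchanging two circles costs a sign. Rotations act trivially on them, and reflections act by signs $\chi_1$ and $\chi_X$. The isomorphism~\eqref{eq-det} is the identity on the circles not meeting the saddle. It is natural under isometries of the pair of pants and locally constant in the lengths.

For a merge, the reflection $\zeta\mapsto-\overline\zeta$ reverses each of the three circles and preserves the orientation of $Q_p$. The entry $1\otimes1\mapsto1$ gives $\chi_1=1$. For a split, the reflection $\zeta\mapsto\overline\zeta$ reverses each circle and also $Q_p$. The entry $X\mapsto X\otimes X$ gives $\chi_X=-1$.

So our differential is the virtual Khovanov differential, with each of the six non-zero entries of $m$ and $\Delta$ multiplied by a universal sign. Both differentials square to zero. For a chain of three circles labelled $(1,1,X)$ or $(X,1,1)$, this forces the three signs of $m$ to agree. Dually the three signs of $\Delta$ agree. Call them $c_m$ and $c_\Delta$. They are removed by multiplying each generator over $u$ with $k$ circles by $c_m^{\lfloor(|u|-k)/2\rfloor}c_\Delta^{\lfloor(|u|+k)/2\rfloor}$.
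\end{proof}

\subsection{The invariance}
By a \emph{choice} we mean all auxiliary data above, except the fixed family $\F$. Increasing $N$, $N'$ or the dimensions of the embeddings only stabilises the framed flow category.

A choice for $D$ restricts on each face of the cube to a choice for the partially resolved diagram. Conversely, suppose that the lengths are fixed and that choices are given on one facet or on two opposite facets. After stabilising, they extend to the whole cube. For the framing of the cube and the trivialisations of $\Lambda$ and $\Lambda\oplus Q$ this is Lemma~\ref{lem-ext}(b), since the cube collapses onto two opposite facets joined by one edge. All other data were obtained by extending from the boundary, one interval $[u,v]$ at a time.

A choice for $D$ also induces one for $D\amalg\bigcirc$ with a fixed label on $\bigcirc$. This only adds a constant summand to $\B$, so the framed flow category stays the same.

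\begin{lem}\label{lem-choice}
The stable homotopy type of $\X^j(D)$ does not depend on the choice.
\end{lem}

\begin{proof}
Take two choices whose lengths agree, except that one edge is longer in the second. Add a kink to this edge, with $0$-resolution $D\amalg\bigcirc$ and $1$-resolution $D$. Put the two choices on the two facets and extend. The generators in which $\bigcirc$ is labelled $1$, together with all generators of the second facet, form a closed subcategory. Its cochain complex is the cone of an isomorphism, so its realisation is contractible. The cofibre sequence of the two facets now identifies the two spectra. Any two choices are connected by a zigzag of such steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(b) and (c)]
Part (c) follows by restricting to two opposite facets.

For (b) let $D'$ be obtained from $D$ by inserting, in a disc, a kink, a second Reidemeister tangle, or the trivial braid $s_1s_2s_1s_2^{-1}s_1^{-1}s_2^{-1}$. These moves generate the classical Reidemeister moves. For a generator $x$ of $D'$ let $\rho(x)$ be the number of $1$-resolutions in the disc plus $\#1-\#X$, counted on the circles inside the disc. The generator also determines a crossingless matching of the $2b$ boundary points of the disc.

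Let $(x,y)$ be admissible. Components of the surface which lie entirely over the disc contribute $0$ to $\rho(y)-\rho(x)$. Let $Y$ be the remaining part of the surface over the disc, with its circular ends filled in. Counting saddles by the Euler characteristic gives
\[
\rho(y)-\rho(x)=b-\chi(Y)+2\cdot\#\{\text{roots among these ends}\}.
\]
Now $\chi(Y)$ is at most the number of circles formed by the two matchings. So $\rho(y)\ge\rho(x)$, and equality forces the matchings to agree. Thus the spectrum has a filtration whose subquotients are the \emph{blocks} of generators with fixed $\rho$ and fixed matching.

Filter the complex of a block by the resolution outside the disc. The graded pieces are sums of copies of one complex $K$, spanned by the labelled resolutions of the disc which lie in the block. Its differential merges or splits inner circles, absorbs an inner circle labelled $1$, or emits one labelled $X$. These entries, including their signs, do not depend on the diagram outside the disc. For a classical closure the signs are the usual ones, up to rescaling generators~\cite[Theorem 2.3.9]{tu}.

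Hence the complexes $K$ are obtained from Bar-Natan's complex of the tangle by delooping~\cite{bn2} and setting all morphisms of positive degree to zero. That complex is homotopy equivalent to the complex of the trivial tangle~\cite[Theorem 1]{bn1}. So all blocks are acyclic, except the one with the trivial matching and the corresponding value of $\rho$.

For the second and third move the remaining block is the face of the cube which gives $D$. For a kink it is $D\amalg\bigcirc$ with a fixed label on $\bigcirc$. By Lemma~\ref{lem-choice} its realisation is $\X^j(D)$. The degree shifts are the same as in homology.
\end{proof}

\section{Classical links and an application}\label{sec-class}

\subsection{The classical flow category}

\begin{proof}[Proof of Theorem~\ref{thm-main}(d)]
For classical $D$ the surfaces lie in $S^2\times\bR$ and are co-oriented by the chequerboard colouring. Capping off a flat component gives a torus in $S^3$. As in~\cite{hkk}, we use the basis $a,b$ of its first homology in which $a$ dies on the black side, $b$ dies on the white side, and $a\cdot b=1$. It is unique up to a common sign. It is determined by the Seifert form, so it does not change when $[u,v]$ is enlarged. An innermost essential level circle dies on one of the two sides. Hence only $\pm a$ and $\pm b$ are ever pinched.

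Thus $\F$ enters only as an $H$-invariant family over Teichm\"uller space, and only the cusps of $a$ and $b$ are approached. Let $\xi(T)\in E$ have flux $3\pi$ through both $a$ and $b$. Near each of the two cusps deform it linearly to $\pm\xi_0$, keeping the flux through the pinched curve. All modes $\lambda$ have fluxes in $2\pi\bZ$, so $L_{\xi(T)}$ is invertible. The pinch maps $\Pi_{\xi(T)}$ form a second family, which agrees with $\F$ near the two cusps. By~\eqref{eq-pi1} the two families are homotopic relative to these cusps. The proof of Lemma~\ref{lem-choice} still applies if we include the stage of this homotopy, as a coherent function on $P_c$, in the choice. So we may use the second family.

Then every $M(x,y)\to P(u,v)$ is a covering. Over a ladybug square it matches the co-orientations of $a$ and $b$ according to $a\cdot b=1$. This is one of the two ladybug matchings of~\cite{ls}, and the convention $a\cdot b=-1$ gives the other. A flow category which covers the cube is determined by its moduli spaces of dimension at most one. So it is the one of~\cite{ls}.
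\end{proof}

\subsection{The classical framing does not extend}

\begin{thm}\label{thm-pentagon}\textbf{\textup{(The pentagon)}}
There is a virtual diagram with five crossings, all of whose saddles are merges or splits, such that no framed flow category on its generators has both of the following properties.
\begin{itemize}
\item[(i)] $M(x,y)$ is empty unless $(x,y)$ is admissible.
\item[(ii)] If $(x,y)$ is admissible, $|v|-|u|\le2$ and all components are spheres, then $M(x,y)=P(u,v)$, framed by one fixed coherent framing of the cube.
\end{itemize}
\end{thm}

For classical diagrams the framed flow category of~\cite{ls} has both properties.

\begin{proof}
Take five chords of a round circle whose intersection graph is a $5$-cycle. Let the circle be the all-$0$ resolution, with orientation-preserving saddles along the chords. Suppose that the framed flow category exists. We use that the connected double cover of a bounding framed circle does not bound.

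For crossing chords $a,b$, the moduli space from $1$ to $X$ over their square is a framed $1$-manifold with four boundary points. These are the two sides of $a$ and the two sides of $b$, a side being the circle which gets the label $1$. Each of the two matchings between these sides gives a double cover of $P(u,v)$, with the pulled back framing. The two covers differ by the generator of $\pi_1^s=\bZ/2$. So the moduli space is framed cobordant, relative to its boundary, to exactly one of them. Write $a\to b$ if this matching is given by turning $a$ anticlockwise onto $b$. The other matching is then $b\to a$.

Let $a,a'$ be the two neighbours of $b$. Consider the two-dimensional moduli space from $1$ to $X\otimes X$ for these three chords. Its boundary is cobordant to a double cover of the hexagon $\partial P(u,v)$ with the pulled back framing. This cover must therefore be disconnected. Along the four sides of the hexagon governed by (ii), a side of $b$ is carried to itself, and a side of $a$ is carried to the side of $a'$ containing the same end of $b$. So the cover is disconnected exactly if $a\to b$ and $a'\to b$ are both true or both false.

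Hence every vertex of the $5$-cycle is a source or a sink, which is impossible.
\end{proof}

\subsection{An application: Steenrod squares}
Theorem~\ref{thm-main} makes every stable cohomology operation an invariant of virtual links.

\begin{prop}\label{prop-sq}
For every $k\ge1$ there is a non-classical virtual link on whose Khovanov homology $\mathrm{Sq}^k$ is non-zero.
\end{prop}

\begin{proof}
Start with $k$ disjoint copies of the trefoil diagram whose all-$0$ resolution has three circles. Fixing the quantum degree of each copy defines a wedge summand. We choose the degree which has three generators with labels $\{1,X,X\}$ over the vertex $0$, and one generator $X\otimes X$ over each vertex of weight one.

In this summand all components are spheres. So $M(x,y)=P(u,v)$ for admissible pairs, and we take $\sigma=0$. Stabilise the marker operator separately for each trefoil. Then $\B$ is the sum of $\Lambda$ and of bundles pulled back from the single trefoils.

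For one trefoil these are six bundles over intervals. Up to isomorphism they are determined by the signs of~\eqref{eq-det}. By Theorem~\ref{thm-main}(a) and~\cite[Theorem 2.3.9]{tu} we can identify the three spaces $Z_x$ over the vertex $0$ so that these signs depend only on the edge of the cube. Hence $\B$ is coherently isomorphic to a bundle which does not depend on the labels, and we can make the choices in Lemma~\ref{lem-triv} independent of the labels.

The framing is then pulled back from a coherent framing of a union of faces $[0,v]$ of the cube. The cube collapses onto this union, so this framing extends by Lemma~\ref{lem-ext}(b). Our summand is therefore the corresponding summand of the Lipshitz--Sarkar spectrum. By the product formula~\cite[Theorem 1 and its proof]{lls} it is a suspension of the $k$-th smash power of the mod $2$ Moore spectrum. The Cartan formula gives $\mathrm{Sq}^k\neq0$.

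Finally add a disjoint virtual Hopf link, which makes the link non-classical. No admissible pair changes its single crossing. So the spectrum becomes a wedge of four shifted copies of the previous one.
\end{proof}

\subsection{Open issues}
We have not settled the following questions.
\begin{itemize}
\item Is $\X^j$ equivalent to the Lipshitz--Sarkar spectrum for classical links? Theorem~\ref{thm-pentagon} suggests that it is not, but it concerns framings and not homotopy types.
\item Does $\X^j$ distinguish two links with the same integral Khovanov homology? For the Lipshitz--Sarkar spectrum this was shown by computation~\cite{seed}.
\item Does the invariant depend on the family fixed after Proposition~\ref{prop-univ}?
\end{itemize}

\section{Technical points}\label{sec-tech}

\subsection{Kernels in families}
The first lemma is the linear gluing theorem of Floer theory, compare~\cite{fh,sch}. Call the saddles and the marker \emph{events}. The families of operators~\eqref{eq-op} used above have uniformly bounded coefficients, which vary continuously in $L^p_{\mathrm{loc}}$, for all $p<\infty$, around each event. On long necks the coefficients equal those of the limiting ends. The stabilisations vary continuously and are supported within a bounded distance of the events.

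\begin{lem}\label{lem-glue}
In such a family, surjectivity of the stabilised operator is an open condition. Where it holds, the kernels form a vector bundle for the topology of local convergence around the events. Over a stack its fibre is the direct sum of the kernels of the levels.
\end{lem}

\begin{proof}
The asymptotic operators are invertible. So $\|q\|_{W^{1,2}}\le C\|\D q\|_{L^2}$ for $q$ supported on a neck or end, with $C$ independent of the length. Apply this with cut-off functions to a sequence of unit vectors whose images tend to zero. No norm is lost far out on the necks and ends. By elliptic compactness a subsequence therefore converges around the events to a unit vector in the kernel of the limit.

For the adjoints this proves that surjectivity is open. The index is additive over the levels, so the kernels have constant dimension. Applying the argument to orthonormal bases shows that they vary continuously.
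\end{proof}

\begin{lem}\label{lem-stab}
For the coherent Fredholm families of Section~\ref{sec-type} there are coherent stabilisations of any sufficiently large rank which make all operators onto. They can be taken zero near the frontier on a summand which is invertible there.
\end{lem}

\begin{proof}
Extend from the boundary, first locally and then by a partition of unity. The operators remain onto near the boundary. By compactness the cokernels have dimension at most some $k$, and by unique continuation they are detected by sections with the required support. A map from a space of dimension $m$ to such a cokernel fails to be onto only in codimension at least $m-k+1$. The parameter spaces have dimension at most $n$. So for $m>k+n$ a general perturbation in the interior works.
\end{proof}

\subsection{Extending trivialisations}

\begin{lem}\label{lem-ext}
\begin{itemize}
\item[(a)] Let $M$ be a compact manifold with corners. Let $\mathcal V$ be a bundle over $M\times[0,1]$ with $\mathcal V|_{M\times0}=\mathcal W\oplus\bR^k$ and $\operatorname{rank}\mathcal W>\dim M+1$. Suppose that $\mathcal V$ is trivialised over $M\times1\cup\partial M\times[0,1]$, and that over $\partial M\times0$ this is the sum of a trivialisation of $\mathcal W$ and the identity. Then the trivialisation extends to one which has this form over $M\times0$.
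\item[(b)] Consider a coherent bundle of rank $a(|v|-|u|)$ over the cube flow category, with $a>n+1$. A coherent trivialisation given on a subcomplex onto which the cube collapses extends to the cube.
\end{itemize}
\end{lem}

\begin{proof}
(a) The given subspace is a deformation retract, so the trivialisation extends. On the summand $\bR^k$ over $M\times0$ it defines a map to a Stiefel manifold which is $(\operatorname{rank}\mathcal W-1)$-connected. Deform this map, relative to $\partial M$, to the standard inclusion. Lift the homotopy to the trivialisation, and remove the off-diagonal block linearly.

(b) Consider an elementary expansion by a cell $[u,v]$ with a free facet. For an edge any trivialisation will do. Otherwise exactly one facet of $P(u,v)$ is not yet trivialised. It is the product of the permutohedron of the free facet with the point belonging to an edge which is already trivialised. Now apply (a), with this facet as $M\times0$.
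\end{proof}

\end{document}
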